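\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cU{\mathcal U}
\newcommand\tW{\tilde W}
\newcommand\der{\mathrm{der}}
\newcommand\reg{\mathrm{reg}}
\newcommand\St{\mathrm{St}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\git{/\!/}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Spectra of algebraic loops in compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every affine Schubert variety, we determine the spectra of the corresponding Laurent polynomial loops in a compact connected Lie group.
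We deduce a multiplicative form of the Lax conjecture for all simply connected compact symmetric spaces.
\end{abstract}

\section{Introduction}\label{intro}

Let $U$ be a compact connected Lie group with complexification $G$.
We assume that the derived group $G^{\der}$ is simply connected; Remark \ref{general-group} reduces the general case to this one.
Choose a maximal torus $T_c\subset U$ with complexification $T$, and a Borel subgroup $B\supset T$.
We write $W_0$ for the Weyl group, $2\rho$ for the sum of the positive roots, and $\chi\colon G\to G\git G=T/W_0$ for the adjoint quotient.

The group of {\it algebraic loops} in $U$ is
$$
\cU=\{g\in G(\C[z,z^{-1}])\mid g(S^1)\subset U\}.
$$
The {\it spectrum} of $g\in\cU$ is the morphism $\chi\circ g\colon\C^\times\to T/W_0$.
Call a morphism $a\colon\C^\times\to T/W_0$ {\it unitary} if $a(S^1)\subset\chi(U)$.
Every spectrum is unitary.
For $U=\mathrm U(n)$, the spectrum of $g$ is the polynomial $\det(y-g(z))$. A unitary morphism is then a monic polynomial of degree $n$ in $y$ over $\C[z,z^{-1}]$ whose roots lie on $S^1$ whenever $z\in S^1$.
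We study the inverse problem: which morphisms are spectra, and how large must the loop be?

The size of a loop is measured by the Bruhat decomposition.
Put $L=\C((z))$, $\cO=\C[[z]]$ and $K=G(\cO)$, and let $I\subset K$ be the preimage of $B$.
The double cosets of $I$ in $G(L)$ are indexed by the Iwahori--Weyl group $\tW=X_*(T)\rtimes W_0$, which carries a length function $\ell$ and the Bruhat order.
Each affine simple reflection $s$ has a root subgroup $U_s\cong\SU(2)$ in $\cU$.
If $w=s_1\cdots s_n\tau$ is a reduced expression with $\ell(\tau)=0$, then
\begin{equation}\label{product}
\cU_w:=\cU\cap\bigcup_{x\le w}IxI=U_{s_1}\cdots U_{s_n}\tau T_c
\end{equation}
(cf.\ Lemma \ref{iwasawa}).

The {\it Newton point} $\nu_a$ of $a\in(T/W_0)(L)$ is obtained by lifting $a$ to $t\in T(\overline L)$ and taking the dominant conjugate of $\val(t)\in X_*(T)_\Q$.
Through $\chi$, this defines $\nu_\gamma$ for $\gamma\in G(L)$, and hence $\nu_x$ for $x\in\tW$.
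The relation $\nu\le\nu'$ means that $\nu'-\nu$ lies in the cone spanned by the positive coroots.
By \cite[Corollary 5.6]{Vi14}, the set $\{\nu_x\mid x\le w\}$ has a largest element $\nu_w^{\max}$, the generic Newton point of $w$.

\begin{theo}[Theorem \ref{schubert}]\label{main-A}
Let $w\in\tW$.
A morphism $a\colon\C^\times\to T/W_0$ is the spectrum of an element of $\cU_w$ if and only if $a$ is unitary and $\nu_a\le\nu_w^{\max}$.
In particular, every unitary morphism $a$ is a spectrum, and the least number of factors $U_s$ needed to realize it is $\langle2\rho,\nu_a\rangle$.
\end{theo}

For $\SU(2)$, the existence of a loop is the Fej\'er--Riesz theorem.
For $\mathrm U(n)$, it follows from the determinantal representations of Agler--McCarthy \cite{AM05} and Geronimo--Iliev--Knese \cite{GIK16}, which also control the McMillan degree (see \cite[Theorem B]{Kn16}).
For $\mathrm U(2n)$ and a bipartite affine Coxeter element $w$, the theorem corresponds to the description of the discriminants of periodic CMV matrices in \cite[Chapter 11]{Si05}.
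Example \ref{cmv} extends that description to blocks of any size.
We know of no earlier answer for general $w$ or outside type $A$, and we have not seen the problem stated in this generality.

To prove Theorem \ref{main-A}, we lift $a$ to a loop in $G$ by the Steinberg cross-section.
We conjugate this loop by holomorphic maps on the unit disc until it is almost unitary, and take a limit (cf.\ Proposition \ref{unitarize}).
The dependence on $w$ then comes from known nonemptiness results for affine Lusztig varieties \cite{KV12,He16,HN20,HeALV}.

We next apply Theorem \ref{main-A} to symmetric loops.
For each simple root, fix a root homomorphism $\varphi_j\colon\SL_2\to G$ with $\varphi_j(\SU(2))\subset U$.
Let $x\mapsto x^\top$ be the anti-automorphism of $G$ that is the identity on $T$ and corresponds to transposition under every $\varphi_j$.
We call $x$ {\it symmetric} if $x^\top=x$.
For a dominant cocharacter $\mu$, put
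$$
K_\mu=\bigcup_{\lambda\le\mu}Kz^\lambda K,\qquad \cU_\mu=\cU\cap K_\mu,
$$
where $\lambda$ runs over dominant cocharacters.

\begin{theo}[Theorem \ref{symmetric}]\label{main-B}
A morphism $a\colon\C^\times\to T/W_0$ is the spectrum of a symmetric element of $\cU_\mu$ if and only if $a$ is unitary and $\nu_a\le\mu$.
\end{theo}

Lax \cite{Lax58} conjectured that every hyperbolic ternary form is, up to a scalar, the determinant of a definite real symmetric pencil. Helton and Vinnikov \cite{HV07} proved this (see \cite{LPR05}, and \cite{Ha17} for an algebraic proof).
For $U=\mathrm U(n)$ and $\mu=(1^k,0^{n-k})$, Theorem \ref{main-B} characterizes the polynomials $\det(1-S\operatorname{diag}(z_11_k,z_21_{n-k}))$ with $S$ symmetric and unitary.
This is the form that their theorem takes after a Cayley transform (cf.\ \cite[\S2]{Kn16}).
Theorem \ref{main-B} extends it to all Lie types and all $\mu$.

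Finally, let $U$ be simply connected, and let $\theta$ be an involution of $U$, extended holomorphically to $G$.
Every simply connected compact symmetric space has the form $M=\{u\theta(u)^{-1}\mid u\in U\}$.
Its complexification is $P=\{x\theta(x)^{-1}\mid x\in G\}$, on which $G^\theta$ acts by conjugation.
Write $\chi_P\colon P\to P\git G^\theta$ for the quotient.

\begin{theo}\label{main-C}
Every morphism $a\colon\C^\times\to P\git G^\theta$ with $a(S^1)\subset\chi_P(M)$ is equal to $\chi_P\circ g$ for an algebraic loop $g$ with $g(S^1)\subset M$.
\end{theo}

\section{Proof of Theorem \ref{main-A}}

\subsection{Algebraic loops and Newton points}

Fix an embedding $G\subset\GL_N$ with $U=G\cap\mathrm U(N)$.
Then $G$ is stable under the conjugate transpose $x\mapsto x^*$.
We write $\|\cdot\|$ for the operator norm.
Elements of $\tW$ are represented in $\cU$ by products $z^\lambda u$, where $u\in U$ normalizes $T$.
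The following lemma is standard (cf.\ \cite[Chapter 8]{PS86}).

\begin{lemm}\label{iwasawa}
We have $G(L)=\cU I$, and \eqref{product} holds.
\end{lemm}

\begin{proof}
Every $g\in\cU$ satisfies $g(z)^{-1}=g(1/\bar z)^*$.
If also $g\in K$, the left side is a polynomial in $z$ and the right side is a polynomial in $z^{-1}$.
Hence $\cU\cap K=U$ and $\cU\cap I=T_c$.
Put $P_s=I\cup IsI$.
The group $U_s$ acts transitively on $P_s/I\cong\mathbb P^1$, so $P_s=U_sI$.
It follows that
$$
\bigcup_{x\le w}IxI=P_{s_1}\cdots P_{s_n}\tau I=U_{s_1}\cdots U_{s_n}\tau I,
$$
which gives both assertions.
\end{proof}

In particular, $\cU_w$ is a compact subset of a finite-dimensional space of Laurent polynomials.
So is $\cU_\mu$, which equals $\cU_w$ for the longest element $w$ of $W_0z^\mu W_0$.

For a dominant weight $\omega$, let $\pi_\omega$ be the irreducible representation of $G$ with lowest weight $-\omega$.
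If $\gamma\in Kz^\lambda K$ with $\lambda$ dominant, the least valuation of an entry of $\pi_\omega(\gamma)$ is $-\langle\omega,\lambda\rangle$.
Therefore
\begin{equation}\label{poles}
\gamma\in K_\mu\iff z^{\langle\omega,\mu\rangle}\pi_\omega(\gamma)\text{ has entries in $\cO$ for all dominant $\omega$}.
\end{equation}
Passing to eigenvalues gives Mazur's inequality: $\nu_\gamma\le\mu$ for all $\gamma\in K_\mu$.

Every $x\in\tW$ satisfies $\ell(x)\ge\langle2\rho,\nu_x\rangle$, and $x$ is called {\it straight} if equality holds.
Let $G'$ be the split group over $\mathbb F_q$ with the root datum of $G$.
Let $I'\subset G'(\overline{\mathbb F}_q((z)))$ be the analogue of $I$, and let $\sigma$ be the Frobenius map.
For $w,x\in\tW$, we have the affine Deligne--Lusztig variety
$$
X_w(x)=\{hI'\mid h^{-1}x\sigma(h)\in I'wI'\}.
$$
The next proposition collects results of He and He--Nie.

\begin{prop}\label{local}
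Let $\gamma\in G(L)$ and $w\in\tW$.
\begin{enumerate}[(i)]
\item There is a straight element $x$ with $\nu_x=\nu_\gamma$. For every such $x$, the conjugacy class of $\gamma$ meets $IxI$.
\item Suppose that $\gamma$ is regular semisimple, and let $x$ be as in (i). The class of $\gamma$ meets $IwI$ if and only if $X_w(x)\ne\varnothing$.
\item The class of $\gamma$ meets $\bigcup_{y\le w}IyI$ if and only if $\nu_\gamma\le\nu_w^{\max}$.
\end{enumerate}
\end{prop}

\begin{proof}
As $\pi_1(G)$ is torsion-free, the Kottwitz invariant is determined by the image of the Newton point in $\pi_1(G)_\Q$.
Thus (i) is \cite[Theorem 3.2]{HN20}, in the form recalled in \cite[\S2.5]{HeALV}, and (ii) is \cite[Theorem 1.1]{HeALV}.

For (iii), we use the following two statements from \cite{He16}. They are proved there for semisimple groups, and carry over to $G$ through its adjoint group.
\begin{enumerate}[(a)]
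\item We have $X_y(x)\ne\varnothing$ for some $y\le w$ if and only if $\nu_x=\nu_{x'}$ for some $x'\le w$. In that case $x'$ can be taken straight \cite[Theorem 2.1, Corollary 2.8]{He16}.
\item If $x$ and $x'$ are straight and $\nu_x\le\nu_{x'}$, then there is a straight $x''\le x'$ with $\nu_{x''}=\nu_x$ \cite[\S3.2, Theorem 3.1]{He16}.
\end{enumerate}

Suppose that $\nu_\gamma\le\nu_w^{\max}$.
By (a), there is a straight $x'\le w$ with $\nu_{x'}=\nu_w^{\max}$.
By (i) and (b), there is a straight $x''\le x'$ with $\nu_{x''}=\nu_\gamma$, and the class of $\gamma$ meets $Ix''I$.

Conversely, let $\gamma\in IyI$ with $y\le w$.
In the $z$-adic topology, $IyI$ is open, the Newton point is locally constant, and the regular semisimple elements are dense.
So we may take $\gamma$ regular semisimple.
Then (ii) and (a) give $\nu_\gamma\le\nu_w^{\max}$.
\end{proof}

\subsection{The Steinberg cross-section}

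Let $r$ be the rank of $G^{\der}$.
Split the nodes of the Dynkin diagram into two sets $J_+$ and $J_-$, neither of which contains two adjacent nodes.
For $c\in\C$, put
$$
f(c)=\frac1{\sqrt2}\begin{pmatrix}1&c\\0&1\end{pmatrix}\begin{pmatrix}1&i\\i&1\end{pmatrix},
\quad\text{so that}\quad
f(c)f(c)^\top=\begin{pmatrix}1&2c\\0&1\end{pmatrix}\begin{pmatrix}0&i\\i&0\end{pmatrix}.
$$
For $c=(c_j)\in\C^r$, put $f_\pm=\prod_{j\in J_\pm}\varphi_j(f(c_j))$ and
$$
\St(c)=f_+f_+^\top f_-f_-^\top .
$$
The groups $\varphi_j(\SL_2)$ with $j\in J_+$ commute with each other, and likewise for $J_-$.
So $\St(c)$ is a product of one factor $x_j(2c_j)\dot s_j$ for each node $j$, where $x_j$ parametrizes the simple root subgroup and $\dot s_j$ represents the simple reflection.
By \cite[Theorems 7.1 and 7.9]{St65}, any such product induces an isomorphism $\C^r\to G^{\der}\git G^{\der}$, for any choice of the representatives $\dot s_j\in G^{\der}$.

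\begin{lemm}\label{section}
Let $a\colon\C^\times\to T/W_0$ be a morphism.
\begin{enumerate}[(i)]
\item There exists $\gamma\in G(\C[z,z^{-1}])$ with $\chi\circ\gamma=a$.
\item If $V\subset\C^\times$ is a simply connected domain, there is a holomorphic map $\gamma\colon V\to G$ with $\chi\circ\gamma=a$ and $\gamma^\top=\gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Put $T^{\der}=T\cap G^{\der}$, choose a torus $T_1$ with $T=T_1\times T^{\der}$, and let $Z$ be the connected center of $G$.
Consider
$$
T_1\times\C^r\longrightarrow G\git G,\qquad (t,c)\longmapsto\chi(t\,\St(c)).
$$
Fix $t$ and write $t=\zeta t'$ with $\zeta\in Z$ and $t'\in T^{\der}$.
Multiplying $\St(c)$ by $t'$ on the left only rescales the coordinate and changes the representative in the first factor.
Hence $\{t\}\times\C^r$ maps bijectively onto the set of semisimple classes in $\zeta G^{\der}=tG^{\der}$.
Our morphism is therefore bijective.
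Since $G\git G$ is normal, it is an isomorphism, and (i) follows.

For (ii), write $a=\chi(t\,\St(c))$.
Over $V$, we can lift $t$ holomorphically through the isogeny $Z\times T^{\der}\to T$, say $t=\zeta t'$.
There is a holomorphic map $c'\colon V\to\C^r$ such that $\St(c')$ and $t'\St(c)$ have the same image in $G^{\der}\git G^{\der}$.
With $f_\pm$ evaluated at $c'$, the map
$$
\gamma=\zeta f_+^{-1}\St(c')f_+=\zeta\,(f_+^\top f_-)(f_+^\top f_-)^\top
$$
is a symmetric lift of $a$.
\end{proof}

\subsection{Unitarization}

In this subsection, $H\subset G$ is an algebraic subgroup, possibly disconnected, that is stable under $x\mapsto x^*$.
Such a group is reductive, and it contains all real powers of its positive definite elements.
Let $D$ denote the closed unit disc.

\begin{lemm}\label{factor}
Let $p\colon S^1\to H$ be smooth with positive definite values.
Then $p=b^*b$ on $S^1$ for a continuous map $b\colon D\to H$ that is holomorphic in the interior.
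\end{lemm}

\begin{proof}
By \cite[Theorem 8.1.1]{PS86}, we have $p^{1/2}=kb$, where $k$ is a smooth loop in $\mathrm U(N)$ with $k(1)=1$ and $b\colon D\to\GL_N$ is continuous and holomorphic in the interior.
Then $p=b^*b$ and $b(1)\in H$.

Since $\GL_N/H$ is affine, $H$ is the stabilizer of a vector $v$ in a representation $\pi$ of $\GL_N$.
Give $\pi$ a $\mathrm U(N)$-invariant inner product.
From $\pi(p)v=v$ we get $\pi(b)v=\pi(b^{-1})^*v$ on $S^1$.
The left side extends holomorphically to the disc and the right side antiholomorphically, so both are constant.
Thus $\pi(b(z))v=\pi(b(1))v=v$ for all $z\in D$.
\end{proof}

\begin{prop}\label{unitarize}
Let $X\subset G$ be a Zariski closed subset stable under conjugation by $H$.
Let $\gamma\colon\C^\times\to X$ be holomorphic, and suppose that it is meromorphic at $0$ with germ in $K_\mu$.
Suppose also that, for every $z\in S^1$, the closure of the $H$-conjugacy class of $\gamma(z)$ meets $U$.
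Then there exists $g\in\cU_\mu$ with values in $X$ such that $\chi\circ g=\chi\circ\gamma$.
\end{prop}

Holomorphic conjugation is used to reduce norms in \cite{BFT91}, and the factorization of a pointwise invariant metric is used to unitarize loops in $\SL_2$ in \cite{SKKR07}.
In our setting an invariant metric need not exist, so we work with almost invariant ones.

\begin{proof}
Fix $C>1$.
We first find a smooth positive definite $p\colon S^1\to H$ such that
\begin{equation}\label{almost}
C^{-2}p\le\gamma^*p\,\gamma\le C^2p
\end{equation}
on $S^1$.
For $p=h^*h$, this condition says that $\|h\gamma^{\pm1}h^{-1}\|\le C$.
By hypothesis, at each point of $S^1$ some $h\in H$ makes both norms smaller than $C$.
So we can cover $S^1$ by finitely many open arcs, of which only cyclically consecutive ones meet, such that \eqref{almost} has a constant solution on each arc.

For positive definite $p,q\in H$ and $0\le s\le1$, the weighted geometric mean
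$$
p\,\#_s\,q=p^{1/2}(p^{-1/2}qp^{-1/2})^sp^{1/2}
$$
lies in $H$.
It is monotone in $p$ and in $q$, and it commutes with the simultaneous substitution $p\mapsto x^*px$, $q\mapsto x^*qx$ for every $x\in\GL_N$ \cite{KA80}.
So if $p$ and $q$ satisfy \eqref{almost} at a point, then so does $p\,\#_s\,q$.
On each overlap, we pass from one constant solution to the next by letting $s$ vary smoothly from $0$ to $1$.
This gives the required $p$.

Write $p=b^*b$ as in Lemma \ref{factor}, and put $g_C=b\gamma b^{-1}$ on $D\setminus\{0\}$.
This map has values in $X$, its germ at $0$ lies in $K_\mu$, and $\chi\circ g_C=\chi\circ\gamma$.
On $S^1$ we have $\|g_C^{\pm1}\|\le C$, and the polar decomposition gives
\begin{equation}\label{defect}
\|g_C^*-g_C^{-1}\|\le C-C^{-1}.
\end{equation}

Choose $d\ge0$ such that $z^d\gamma$ and $z^d\gamma^{-1}$ are holomorphic at $0$.
The same then holds for $g_C$, for every $C$.
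Write $g_C=\sum_{n\ge-d}A_{C,n}z^n$, so that $\|A_{C,n}\|\le C$.
For $n>d$, the Fourier coefficient of $g_C^{-1}$ of index $-n$ vanishes, and that of $g_C^*$ is $A_{C,n}^*$.
By \eqref{defect} and Parseval's identity,
$$
\sum_{n>d}\|A_{C,n}\|^2\le N(C-C^{-1})^2.
$$
Let $C\to1$ along a sequence for which $A_{C,n}$ converges whenever $|n|\le d$.
Then $g_C$ converges to a Laurent polynomial $g$, both in $L^2(S^1)$ and locally uniformly on $0<|z|<1$.

The first convergence gives $g^*g=1$ on $S^1$.
Hence $g(1/\bar z)^*$ is an inverse of $g(z)$, and $g\in\GL_N(\C[z,z^{-1}])$.
The second gives $g(z)\in X$ and $\chi(g(z))=\chi(\gamma(z))$ for $0<|z|<1$, and hence for all $z\in\C^\times$.
Finally, each $z^{\langle\omega,\mu\rangle}\pi_\omega(g_C)$ is holomorphic at $0$, and this property passes to locally uniform limits on the punctured disc.
So $g\in\cU_\mu$ by \eqref{poles}.
\end{proof}

\subsection{Spectra in a Schubert variety}

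Let $T^{\reg}\subset T$ be the complement of the kernels of the roots.
We call a point of $T/W_0$ {\it regular} if it comes from $T^{\reg}$.
Since $G^{\der}$ is simply connected, the centralizer of every $t\in T^{\reg}$ is $T$.
In particular, $T^{\reg}\to T^{\reg}/W_0$ is a covering map.

\begin{theo}\label{schubert}
Let $a$ be a unitary morphism, and let $w\in\tW$.
\begin{enumerate}[(i)]
\item $a$ is the spectrum of an element of $\cU_w$ if and only if $\nu_a\le\nu_w^{\max}$.
\item The least length of an element $w$ with this property is $\langle2\rho,\nu_a\rangle$.
\item Suppose that some value of $a$ is regular, and let $x$ be a straight element with $\nu_x=\nu_a$. Then $a$ is the spectrum of an element of $\cU\cap IwI$ if and only if $X_w(x)\ne\varnothing$.
\end{enumerate}
\end{theo}

\begin{proof}
Take $\gamma$ as in Lemma \ref{section}(i). It lies in $K_\mu$ for some $\mu$.
For $z\in S^1$, the semisimple part of $\gamma(z)$ is conjugate to an element of $U$, and it lies in the closure of the class of $\gamma(z)$.
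Proposition \ref{unitarize} with $H=X=G$ therefore gives $g\in\cU$ with spectrum $a$.

Suppose that $h^{-1}gh\in IyI$ for some $h\in G(L)$ and $y\in\tW$.
By Lemma \ref{iwasawa}, $h\in uI$ with $u\in\cU$.
Then $u^{-1}gu$ lies in $\cU\cap IyI$ and has spectrum $a$.
Thus the ``if'' parts of (i) and (iii) follow from Proposition \ref{local} applied to $g$.
The ``only if'' parts follow from the same proposition applied to the given loop.

If $\nu_a\le\nu_y$ with $y\le w$, then $\langle2\rho,\nu_a\rangle\le\langle2\rho,\nu_y\rangle\le\ell(y)\le\ell(w)$.
Equality holds throughout when $y=w$ is straight with $\nu_w=\nu_a$, and such an element exists by Proposition \ref{local}(i).
This proves (ii).
\end{proof}

\begin{exam}\label{cmv}
Let $U=\mathrm U(n)$ with $n=2lm$.
View $\tW$ as the group of $n$-periodic permutations of $\Z$, and cut $\Z$ into consecutive cells of $m$ integers.
There are two ways to group the cells into adjacent pairs. Let $W'$ and $W''$ be the finite parabolic subgroups preserving all pairs of the first and of the second grouping.
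Then $W'W''=\{x\mid x\le w\}$ for some $w$.
The set $\cU_w$ consists of the Floquet matrices of the $2l$-periodic block CMV matrices with arbitrary blocks in $\mathrm U(2m)$.

An element of $W'W''$ moves each integer by at most two cells, so the entries of its Newton point lie in $[-1/l,1/l]$ and have sum $0$.
For the product of the two elements that swap the cells in every pair, all entries are $\pm1/l$. Its Newton point is therefore $\nu_w^{\max}$.
By Theorem \ref{schubert}, a polynomial $y^n+\sum_{k=1}^na_k(z)y^{n-k}$ is the Floquet determinant of such a matrix if and only if its roots lie on $S^1$ for all $z\in S^1$ and each $a_k$ involves only the powers $z^j$ with $l|j|\le\min(k,n-k)$.
\end{exam}

\begin{rema}\label{general-group}
An arbitrary compact connected Lie group $U$ has a central extension $\widetilde U$ by a torus such that the derived group of $\widetilde U$ is simply connected.
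Lemma \ref{iwasawa} holds for both groups, so $\cU_w$ is the image of $\widetilde{\cU}_{\tilde w}$ for any lift $\tilde w$ of $w$.
The spectra for $U$ are thus the images of the spectra for $\widetilde U$.
Unitarity alone is not sufficient here.
For an algebraic loop $g$ in $\mathrm{SO}(3)$, a lift to $\mathrm U(2)$ shows that $1+\tr g$ is a monomial times a square. This excludes $\tr g=1+(z+z^{-1})/2$.
\end{rema}

\section{Proof of Theorem \ref{main-B}}

In this section, we put $H=\{h\in G\mid h^\top h=1\}$ and $X=\{x\in G\mid x^\top=x\}$.
The maps $x\mapsto x^\top$ and $x\mapsto x^*$ commute, as one checks on $T$ and on the groups $\varphi_j(\SL_2)$.
Hence $U^\top=U$ and $H^*=H$.
The set $X$ is stable under conjugation by $H$.

As in \cite{HV07}, we treat generic spectra first and then pass to a limit.
Theorem \ref{main-A} shows that every unitary morphism can be approximated by generic ones.
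A generic spectrum has a diagonal lift near $0$ with the correct pole.
We glue it to the lift of Lemma \ref{section}(ii) and apply Proposition \ref{unitarize}.

\subsection{Generic spectra}

\begin{lemm}\label{generic}
Let $g\in\cU\cap Kz^\lambda K$ with $\lambda$ dominant.
For almost all $u\in U$, the spectrum $a$ of $ug$ has the following properties.
\begin{enumerate}[(i)]
\item $a(z)$ is regular for all $z\in S^1$.
\item There is a holomorphic map $t$ from a neighborhood of $0$ to $T$ such that $a(z)=\chi(z^\lambda t(z))$ for small $z\ne0$.
\end{enumerate}
\end{lemm}

\begin{proof}
The set $U^{\mathrm{sing}}$ of nonregular elements of $U$ is covered by smooth images of finitely many manifolds of dimension $\dim U-3$ \cite[V.7]{BtD85}.
So $U^{\mathrm{sing}}g(S^1)^{-1}$ has measure zero, and (i) holds outside this set.

Choose a basis $\omega_1,\dots,\omega_n$ of $X^*(T)$ consisting of fundamental weights and a basis of $X^*(G)$, and put $\pi_j=\pi_{\omega_j}$.
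The characters $\tr\pi_j$ separate the points of $T/W_0$.
The matrix $E_j(z)=z^{\langle\omega_j,\lambda\rangle}\pi_j(z^\lambda)$ is a polynomial in $z$. Its value $E_j(0)$ is the projection onto a sum of weight spaces that includes the lowest one.
Define a morphism
$$
\Phi\colon\C\times G\longrightarrow\C^n,\qquad \Phi(z,x)=\bigl(\tr(E_j(z)\pi_j(x))\bigr)_j .
$$
The $j$th coordinate of $\Phi(0,\cdot)|_T$ is the character $-\omega_j$ plus higher characters.
As the $\omega_j$ are linearly independent, distinct monomials in these coordinates have distinct lowest terms.
So the coordinates are algebraically independent, and $\Phi(0,\cdot)|_T$ is dominant.
Hence there is a nonempty Zariski open set $\Omega\subset\C^n$, each point of which has a preimage in $T$ at which $\Phi(0,\cdot)|_T$ is \'etale.

Write $g=k_1z^\lambda k_2$ with $k_1,k_2\in K$.
The vector of Laurent polynomials
$$
F(z)=\bigl(z^{\langle\omega_j,\lambda\rangle}\tr\pi_j(ug(z))\bigr)_j=\Phi(z,k_2uk_1)
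$$
has no pole at $0$, and $F(0)=\Phi(0,k_2(0)uk_1(0))$.
The condition $F(0)\in\Omega$ defines a nonempty Zariski open set of elements $u\in G$, so it holds for almost all $u\in U$.
For such $u$, the implicit function theorem gives a holomorphic $T$-valued map $t$ near $0$ with $\Phi(z,t(z))=F(z)$.
For small $z\ne0$, this equation says that $z^\lambda t(z)$ and $ug(z)$ have the same trace in every $\pi_j$, which is (ii).
\end{proof}

\subsection{Symmetric loops}

\begin{lemm}\label{diagonalize}
Let $t\in T^{\reg}$ and $x\in G$, and suppose that $xtx^{-1}$ is symmetric.
Then $x^\top x\in T$.
If $s\in T$ satisfies $s^2=x^\top x$, then $h=xs^{-1}$ lies in $H$ and $hth^{-1}=xtx^{-1}$.
If moreover $x\in U$, then $h\in U$.
\end{lemm}

\begin{proof}
The equation $(x^\top)^{-1}tx^\top=xtx^{-1}$ says that $x^\top x$ centralizes $t$, so $x^\top x\in T$.
We have $h^\top h=s^{-1}x^\top xs^{-1}=1$.
If $x\in U$, then $s^2\in T_c$, and so $s\in T_c$.
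\end{proof}

\begin{prop}\label{glue}
Let $a\colon\C^\times\to T/W_0$ be a morphism with properties (i) and (ii) of Lemma \ref{generic}.
Then there is a holomorphic map $\gamma\colon\C^\times\to X$ with $\chi\circ\gamma=a$ that is meromorphic at $0$ with germ in $Kz^\lambda K$.
\end{prop}

\begin{proof}
The set $S$ of points of $\C^\times$ at which $a$ is not regular is finite.
Choose a closed ray $R$ starting at $0$ and missing $S$.
Put
$$
V_0=\{z\in\C\mid \operatorname{dist}(z,R)<\varepsilon\},\qquad V_1=\C\setminus R,
$$
with $\varepsilon$ so small that $V_0\cap S=\varnothing$.
Then $V_0\cup V_1=\C$, and $V_1$ and $V_0\cap V_1$ are simply connected domains.

The fundamental group of $V_0\setminus\{0\}$ is generated by a small circle around $0$. On this circle, $a$ has the lift $z^\lambda t(z)$ to the covering space $T^{\reg}$.
So $z^\lambda t(z)$ continues to a holomorphic lift $\gamma_0\colon V_0\setminus\{0\}\to T^{\reg}$ of $a$.
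Lemma \ref{section}(ii) gives a holomorphic lift $\gamma_1\colon V_1\to X$.
Consider
$$
Y=\{(z,h)\in(V_0\cap V_1)\times H\mid h\gamma_0(z)h^{-1}=\gamma_1(z)\}.
$$
The conjugation map $G\times T^{\reg}\to G$ is a submersion, and lifts to $T^{\reg}$ are locally determined by one value.
So near any point of $V_0\cap V_1$, we can write $\gamma_1=x\gamma_0x^{-1}$ with $x$ holomorphic.
Taking a local holomorphic square root of $x^\top x$ in Lemma \ref{diagonalize}, we obtain a local holomorphic section of $Y\to V_0\cap V_1$.
The finite group $T\cap H$ acts simply transitively on the fibers.
Thus $Y$ is a covering space of $V_0\cap V_1$, and it has a global holomorphic section $h\colon V_0\cap V_1\to H$.

The map $h$ is the transition function of a holomorphic principal $H$-bundle on $\C$.
Every such bundle is trivial by Grauert's theorem \cite{Gr58}, since $\C$ is Stein and contractible.
Hence $h=h_1^{-1}h_0$ with $h_j\colon V_j\to H$ holomorphic.
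The maps $h_0\gamma_0h_0^{-1}$ and $h_1\gamma_1h_1^{-1}$ agree on $V_0\cap V_1$ and define $\gamma\colon\C^\times\to X$.
Its germ at $0$ is $h_0z^\lambda t\,h_0^{-1}\in Kz^\lambda K$.
\end{proof}

Let $M_0$ be the compact set of all $hth^{-1}$ with $h\in H\cap U$ and $t\in T_c$.
It is contained in $X$.

\begin{theo}\label{symmetric}
Let $a$ be a unitary morphism, and let $\mu$ be a dominant cocharacter.
Then $a$ is the spectrum of a symmetric $g\in\cU_\mu$ if and only if $\nu_a\le\mu$.
In that case, $g$ can be chosen with $g(S^1)\subset M_0$.
\end{theo}

\begin{proof}
The condition is necessary by Mazur's inequality.
Suppose that $\nu_a\le\mu$.
The longest element $w$ of $W_0z^\mu W_0$ satisfies $\nu_w^{\max}\ge\mu$.
By Theorem \ref{schubert}, $a$ is therefore the spectrum of some $g'\in\cU\cap Kz^\lambda K$ with $\lambda\le\mu$ dominant.
Choose a sequence $u_n\to1$ in $U$ such that the spectrum $a_n$ of $u_ng'$ has both properties of Lemma \ref{generic}.
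Let $\gamma_n$ be the lift of $a_n$ given by Proposition \ref{glue}.

For $z\in S^1$, the symmetric element $\gamma_n(z)$ is conjugate to a regular element of $T_c$.
By Lemma \ref{diagonalize}, it is conjugate to that element under $H$.
So Proposition \ref{unitarize} gives a symmetric $g_n\in\cU_\mu$ with spectrum $a_n$.
For $z\in S^1$, the element $g_n(z)$ is conjugate under $U$ to a regular element of $T_c$.
The last assertion of Lemma \ref{diagonalize} shows that $g_n(z)\in M_0$.

Since $\cU_\mu$ is compact, a subsequence of $(g_n)$ converges to some $g\in\cU_\mu$.
This loop is symmetric, maps $S^1$ into $M_0$, and has spectrum $\lim a_n=a$.
\end{proof}

\section{Proof of Theorem \ref{main-C}}

Let $U$ be simply connected, with an involution $\theta$.
Write the eigenspace decomposition of its Lie algebra as $\mathfrak k\oplus i\mathfrak p$, and put $\mathfrak g_0=\mathfrak k\oplus\mathfrak p$.
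On $\mathfrak g_0$ we have $x^*=-\theta(x)$.
Choose a maximal abelian subspace $\mathfrak a\subset\mathfrak p$, and let $A\subset G$ be the torus with Lie algebra $\mathfrak a\otimes\C$.
Let $\Sigma$ be the restricted root system, and let $W_\Sigma$ be its Weyl group.
We need three facts.
\begin{enumerate}[(a)]
\item $P$ is closed in $G$, and the inclusion $A\subset P$ induces $A/W_\Sigma\cong P\git G^\theta$ \cite[\S2, Corollary 11.5]{Ri82}.
\item $M$ is the union of the $U^\theta$-conjugates of $A\cap U$ \cite[Chapter V, \S6]{Hel78}.
\item $X_*(A)$ is spanned by the coroots of $\Sigma$ \cite[Chapter VII, Theorem 8.5]{Hel78}.
\end{enumerate}

The subgroup in the next lemma is the split subgroup of Borel and Tits \cite[Th\'eor\`eme 7.2]{BT65}.

\begin{lemm}\label{split}
There is a simply connected semisimple subgroup $G_1\subset G$, stable under $x\mapsto x^*$, with maximal torus $A$ and Weyl group $W_\Sigma$.
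For a suitable choice of the $\varphi_j$, its transposition is $x\mapsto\theta(x)^{-1}$.
\end{lemm}

\begin{proof}
The set $\Sigma_1=\{\beta\in\Sigma\mid2\beta\notin\Sigma\}$ is a reduced root system with the same Weyl group and the same coroot lattice as $\Sigma$.
Its simple roots $\beta_j$ are positive multiples of the simple roots of $\Sigma$.
Choose $E_j$ in the $\beta_j$-root space of $\mathfrak g_0$, scaled so that $E_j$, $\beta_j^\vee\in\mathfrak a$ and $F_j=-\theta(E_j)$ form an $\mathfrak{sl}_2$-triple.
For $j\ne k$, the difference $\beta_j-\beta_k$ is not in $\Sigma$, so $[E_j,F_k]=0$.
The remaining Serre relations follow from the finite-dimensional representation theory of $\mathfrak{sl}_2$.

We obtain a homomorphism $G_1\to G$ with finite central kernel, where $G_1$ is the simply connected group with root system $\Sigma_1$.
By (c), it maps the maximal torus of $G_1$ isomorphically onto $A$, so it is injective.
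Both $x\mapsto x^*$ and $x\mapsto-\theta(x)$ fix $\mathfrak a$ pointwise and exchange $E_j$ with $F_j$.
This gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-C}]
By (a) and (b), we may regard $a$ as a morphism $\C^\times\to A/W_\Sigma$ that is unitary for the compact form $U\cap G_1$ of $G_1$.
Choose a dominant $\mu\in X_*(A)$ with $\nu_a\le\mu$, and apply Theorem \ref{symmetric} to $G_1$.
By Lemma \ref{split}, we get an algebraic loop $g$ such that for every $z\in S^1$,
$$
g(z)=hth^{-1}\quad\text{with } h\in U^\theta,\ t\in A\cap U,\ W_\Sigma t=a(z).
$$
Thus $g(z)\in M$ and $\chi_P(g(z))=a(z)$ for $z\in S^1$.
The circle is Zariski dense in $\C^\times$ and $P$ is closed, so $g(\C^\times)\subset P$ and $\chi_P\circ g=a$.
\end{proof}

\end{document}
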